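\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{repself}{Proposition \ref{prop:self}}

\newcommand{\lk}{\ell k}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hQ}{\widehat{Q}}

\title{Adjacency to the three-sphere by counting arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lidman and Moore characterized the $n$-adjacencies from three-manifolds to the three-sphere in terms of Hopf-Brunnian links.
We give a short proof of their theorem.
The only result it quotes is the knot complement theorem, which is a special case of the statement.
The other three Dehn surgery theorems in the original proof are replaced by one Euler characteristic count in a disk.
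\end{abstract}

\maketitle

\section{Introduction}

Suppose that a knot diagram has $n$ marked crossings, and that switching any nonempty collection of them unties the knot.
Such a knot is called $n$-adjacent to the unknot, and Askitas and Kalfagianni \cite{AK} described all of them for $n\geq 3$.
Lidman and Moore \cite{LM} posed the same problem with Dehn surgeries in place of crossing changes.
Let $L$ be an $n$-component link in a closed, oriented three-manifold $Y$, with a multi-slope $\alpha$.
The triple $(Y,L,\alpha)$ \emph{realizes an $n$-adjacency to $S^3$} if surgery on each nonempty sublink of $L$ gives $S^3$.
Throughout, surgery slopes are non-meridional.

Such an adjacency is best viewed from the three-sphere obtained by surgery on all of $L$.
The cores of the surgery solid tori form a link $J\subset S^3$, the \emph{core} of the surgery, and the meridians of $L$ become slopes on $J$, the \emph{dual slopes}.
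For example, the Poincar\'e sphere is $3$-adjacent to $S^3$, with the Borromean rings as core and dual slopes $(1,1,1)$.
A link is \emph{Hopf-Brunnian} if deleting any one component leaves a split union of Hopf links and unknots.
Our purpose is to give a simpler proof of the following result, \cite[Theorem 1.1]{LM}.

\begin{theorem}[Lidman-Moore]
\label{thm:main}
Let $n\geq 2$, and suppose that $\alpha$-surgery on an $n$-component link $L\subset Y$ gives $S^3$, with core $J$.
Then $(Y,L,\alpha)$ realizes an $n$-adjacency to $S^3$ if and only if $J$ is Hopf-Brunnian, each dual slope is $1/k_i$ for a nonzero integer $k_i$, and each proper sublink of $J$ that is a Hopf link has slopes $\pm(1,1/2)$ or $\pm(1/2,1)$.
\end{theorem}

As in \cite{LM}, the theorem follows from a description of the adjacencies from $S^3$ to itself.
Call a link in $S^3$, together with a multi-slope, a \emph{self-adjacency} if surgery on each of its sublinks, including the whole link, gives $S^3$.

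\begin{repself}
A link in $S^3$ with a multi-slope is a self-adjacency if and only if it is a split union of Hopf links and unknots, each slope is $1/k_i$ for a nonzero integer $k_i$, and each of the Hopf links has slopes $\pm(1,1/2)$ or $\pm(1/2,1)$.
\end{repself}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The links $L$ and $J$ have the same exterior, and the meridians of each are the surgery slopes of the other.
Surgery on a sublink of $L$ is therefore the same Dehn filling as surgery on the complementary sublink of $J$.
So $(Y,L,\alpha)$ realizes an $n$-adjacency to $S^3$ exactly when all $(n-1)$-component sublinks of $J$ are self-adjacencies.
Every component of $J$, and every proper Hopf sublink, lies in one of these sublinks.
Applying Proposition~\ref{prop:self} to each of them gives both directions of the theorem.
\end{proof}

We quote one result in the proof of Proposition~\ref{prop:self}, the knot complement theorem \cite{GLu}.

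\begin{theorem}[Gordon-Luecke]
\label{thm:GL}
If a non-meridional surgery on a knot $K\subset S^3$ gives $S^3$, then $K$ is the unknot.
\end{theorem}

This input cannot be avoided, since it is the case of Theorem~\ref{thm:main} in which $J$ is the split union of $K$ and an unknot.
The proof in \cite{LM} uses three further results: Gabai's theorem on surgery in solid tori \cite{Gabai}, and the bounds on reducible fillings due to Gordon and Litherland \cite{GLi} and to Culler, Gordon, Luecke and Shalen \cite{CGLS}.
It runs two inductions, one of them for links with vanishing linking numbers, and treats links of two and three components separately.
We use none of those three results, and run one induction starting from knots.

The idea is to look for a spanning disk of one component, rather than for a splitting sphere.
We choose components $A$ and $B$ so that $B$ has slope $\pm 1/2$ and $A$ is a split unknot both when $B$ is deleted and when $B$ is surgered.
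This gives two disks for $A$, punctured by the two cores $p$ and $q$ times.
Unless one of them has no punctures, counting their arcs of intersection shows that
\[
p+q\leq 2\,|\lk(A,B)|.
\]
Since the linking number is $0$ or $\pm1$, the component $A$ is a split unknot or a meridian of $B$.
Thus the same inequality detects the unknots and the Hopf links.

Several ingredients come from earlier work.
The passage to the dual link, the linking number computations and the use of surgery on one component for the induction are from \cite{LM}.
Mangum and Stanford \cite{MS} had treated links with vanishing linking numbers by compressing a boundary torus in two fillings at distance two.
For that step they quote \cite[Theorem 2.4.4]{CGLS}, from which our Lemma~\ref{lem:disk} can also be deduced.
Ozawa \cite{Ozawa} proved a related theorem on twisting split links, using the combinatorial machinery of \cite{GLu}.
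Intersection graphs, the parity rule and Scharlemann cycles are standard tools, originating with Litherland and Scharlemann; see \cite{Gordon}.
The bound on the number of edges carrying a given label is a form of a result of Hayashi and Motegi \cite[Proposition 5.1]{HM}, which Lee, Oh and Teragaito \cite{LOT} also combined with an Euler characteristic count.
We prove that bound directly, by assigning an edge to each face, so that the great cycle arguments of \cite[Section 2.6]{CGLS} are not needed.

\section{Dehn surgery}

\subsection{Linking numbers}
Homology restricts the slopes and linking numbers of a self-adjacency as follows.

\begin{lemma}
\label{lem:linking}
In a self-adjacency $J_1\cup\dots\cup J_n$, each slope is $1/k_i$ for a nonzero integer $k_i$.
If $\ell_{ij}=\lk(J_i,J_j)$ is nonzero, then $|\ell_{ij}|=1$ and $k_ik_j=2$.
Each component has nonzero linking number with at most one other.
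\end{lemma}

\begin{proof}
Surgery on $J_i$ alone is a homology sphere, which gives the form of the slope.
The first homology of surgery on a sublink is then presented by the matrix with diagonal entries $1$ and off-diagonal entries $k_i\ell_{ij}$, so this matrix has determinant $\pm1$.
For two components this says $1-k_ik_j\ell_{ij}^2=\pm1$, which is the second assertion.
If $\ell_{12}$ and $\ell_{13}$ were both nonzero, then $k_2=k_3$, so $k_2k_3\neq2$ and $\ell_{23}=0$.
The determinant for $J_1\cup J_2\cup J_3$ would be $1-k_1k_2-k_1k_3=-3$, a contradiction.
\end{proof}

\subsection{Spanning disks}
A component of a link is a \emph{split unknot} if it bounds a disk disjoint from the other components.
The next lemma is elementary, and does not use Theorem~\ref{thm:GL}.

\begin{lemma}
\label{lem:disk}
Let $A$ and $B$ be components of a link $J\subset S^3$, with $B$ unknotted and $\ell=|\lk(A,B)|\leq1$.
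Suppose that $A$ is a split unknot of $J-B$, and remains one after surgery on $B$ with slope $\epsilon/2$, where $\epsilon=\pm1$.
Then $A$ bounds a disk that misses $J-(A\cup B)$ and meets $B$ transversely in exactly $\ell$ points.
\end{lemma}

\begin{proof}
Let $X$ be the exterior of $J$, and let $T=\partial N(B)$.
Let $V$ and $W$ be the solid tori that fill $T$ along the slopes $\infty$ and $\epsilon/2$.
Both $X\cup V$ and $X\cup W$ are link exteriors in $S^3$.
By hypothesis they contain properly embedded disks $\hP$ and $\hQ$, respectively, each bounded by the longitude of $A$ in its own three-sphere.
Orient $A$ and $B$ to have linking number $\ell$.
In the homology of the exterior of $A\cup B$, the meridians and longitudes satisfy $\lambda_A=\ell\mu_B$ and $\lambda_B=\ell\mu_A$, and $W$ kills $\mu_B+2\epsilon\lambda_B$.
So $\partial\hP$ and $\partial\hQ$ have slopes $\lambda_A$ and $\lambda_A+2\epsilon\ell^2\mu_A$, which meet in $2\ell^2=2\ell$ points.

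Choose $\hP$ and $\hQ$ to meet $V$ and $W$ in as few meridian disks as possible, say $p$ and $q$.
We call these meridian disks \emph{vertices}.
If $p$ or $q$ is zero, then $\partial N(A)$ compresses in $X$, so $A$ is a split unknot of $J$, and the lemma holds with $\ell=0$.
Assume from now on that $p,q\geq1$.

Put $P=\hP\cap X$ and $Q=\hQ\cap X$.
Make them transverse, with boundaries meeting minimally, and subject to this choose the disks so that $P\cap Q$ has as few components as possible.
Then no circle of $P\cap Q$ bounds a disk in $P$.
Otherwise we could exchange an innermost such disk for the subdisk of $\hQ$ with the same boundary and push it off $P$, reducing $P\cap Q$ without increasing $q$.
Likewise, no circle of $P\cap Q$ bounds a disk in $Q$.

Orient $P$ and $Q$.
The circles of $\partial P$ on $T$ are parallel, and we give each vertex of $\hP$ a sign according to the direction of its circle.
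Do the same for $\hQ$.
A point of $\partial P\cap\partial Q$ on $T$ lies on one vertex of each disk, and its intersection sign is the product of the two vertex signs, up to an overall constant.
The two ends of an arc of $P\cap Q$ have opposite intersection signs.
This gives the \emph{parity rule}: an arc with both ends on $T$ joins vertices of equal sign in exactly one of $\hP$ and $\hQ$.

Let $G_P$ be the graph in $\hP$ consisting of all $p$ vertices and those arcs that join vertices of equal sign, loops included.
Define $G_Q$ in the same way, and let $e_P$ and $e_Q$ be the numbers of edges.
The slopes $\infty$ and $\epsilon/2$ have distance two, so the arcs of $P\cap Q$ have $2pq$ endpoints on $T$.
At most $2\ell$ of these belong to arcs that run to $\partial N(A)$.
By the parity rule,
\begin{equation}
\label{eq:ends}
2pq\leq 2e_P+2e_Q+2\ell.
\end{equation}

\begin{claim}
We have $2e_P\leq q(p-1)$ and $2e_Q\leq p(q-1)$.
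\end{claim}

Substituting these bounds in \eqref{eq:ends} gives $p+q\leq2\ell$.
Hence $\ell=p=q=1$, and $\hP$ provides the required disk.
It remains to prove the claim.
\end{proof}

\begin{proof}[Proof of claim]
The argument is symmetric in $P$ and $Q$, so we prove the first inequality.
Number the vertices of $\hQ$ as $0,\dots,q-1$ in their cyclic order along $W$, starting anywhere.
\emph{Label} each end of an edge of $G_P$ by the vertex of $\hQ$ on which it lies.
By the parity rule, the two ends of an edge have different labels.
Let $e_0$ be the number of edges with an end labeled $0$.
It suffices to show that $e_0\leq p-1$, since summing over the $q$ choices of starting vertex counts each edge twice.

The \emph{faces} of $G_P$ are the pieces obtained by cutting $P$ along the edges.
If $f$ of them are disks, then
\begin{equation}
\label{eq:euler}
1=\chi(\hP)=p-e_P+\sum_{F}\chi(F)\leq p-e_P+f.
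\end{equation}
We will assign to each disk face a different edge with no end labeled $0$.
This gives $f\leq e_P-e_0$, and then \eqref{eq:euler} gives $e_0\leq p-1$.

Let $F$ be a disk face.
It is not the face containing $\partial\hP$, which has at least two boundary circles.
So $\partial F$ alternates between edges of $G_P$ and arcs on the boundaries of vertices, called \emph{corners}, and all of these vertices have the same sign.
Any arc of $P\cap Q$ crossing $F$ would therefore be an edge of $G_P$.
As $F$ contains no circle of $P\cap Q$ either, its interior is disjoint from $Q$.

Because the vertices have the same sign, we can traverse $\partial F$ so that every corner runs forward along $W$, from a label $c$ to the next label $c+1$ modulo $q$.
Whether this direction is clockwise in $\hP$ depends only on that sign.
In particular, when both sides of an edge lie on disk faces, they are traversed in opposite directions.
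Let $c_1,\dots,c_m\in\{0,\dots,q-1\}$ be the initial labels of the corners of $F$, in cyclic order.
The edge following the $i$th corner runs from the label $c_i+1$ to the label $c_{i+1}$.

Suppose that all the $c_i$ equal $c$, so that $\partial F$ is a Scharlemann cycle.
Let $H$ be the $1$-handle in $W$ running from vertex $c$ to vertex $c+1$.
The disk $F$ meets $\hQ\cup H$ only in $\partial F$, which passes over $H$ exactly $m$ times, always in the same direction.
Thus $H_1(\hQ\cup H\cup F)=\mathbb{Z}/m$.
By Alexander duality, a subcomplex of $S^3$ has torsion-free first homology, so $m=1$.
But then $F$ guides an isotopy of $\hQ$ across $H$ that removes two vertices, contrary to the minimality of $q$.

Hence the cyclic sequence $c_1,\dots,c_m$ is not constant, and $c_i<c_{i+1}$ for some $i$.
Assign to $F$ the edge following the $i$th corner.
Its two labels are different, so they satisfy
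\[
0<c_i+1<c_{i+1}\leq q-1.
\]
This edge has no end labeled $0$, and $\partial F$ traverses it from the smaller label to the larger.
At most one side of an edge is traversed in that direction, so different faces receive different edges.
\end{proof}

\section{Self-adjacencies of $S^3$}

We now combine the two lemmas to prove the proposition stated in the introduction.

\begin{proposition}
\label{prop:self}
A link in $S^3$ with a multi-slope is a self-adjacency if and only if it is a split union of Hopf links and unknots, each slope is $1/k_i$ for a nonzero integer $k_i$, and each of the Hopf links has slopes $\pm(1,1/2)$ or $\pm(1/2,1)$.
\end{proposition}

\begin{proof}
Surgery with slope $1/k$ on an unknot gives $S^3$.
Surgery on a Hopf link with the stated slopes gives a union of two solid tori with first homology of order $|1-2|=1$, which is also $S^3$.
Since surgery on a split union is a connected sum, the links described are self-adjacencies.

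Conversely, let $J$ be a self-adjacency with $n$ components.
Lemma~\ref{lem:linking} gives the assertions about slopes, so we need only show that $J$ is a split union of Hopf links and unknots.
If some components of $J$ are deleted or surgered, the remaining ones, with the same surgery curves, again form a self-adjacency.
By Theorem~\ref{thm:GL}, each component is therefore unknotted, and stays unknotted after surgery on any set of the others.
This settles the case $n=1$, and we proceed by induction.

For $n\geq2$, we first arrange that there are components $A$ and $B$ such that $B$ has slope $\pm1/2$, $|\lk(A,B)|\leq1$, and every other component has linking number zero with both $A$ and $B$.
If some linking number is nonzero, Lemma~\ref{lem:linking} provides such a pair.
If all linking numbers vanish, take any two components $A$ and $B$, and change the slope of $B$ to $1/2$.
The result is still a self-adjacency.
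Indeed, after surgery on any set of the other components, $B$ is an unknot in $S^3$, and its longitude is unchanged because it bounds a surface in the exterior of $J$.

Each component other than $A$ and $B$ bounds a surface disjoint from $A\cup B$, so its linking number with $A$ is zero both before and after surgery on $B$.
By induction, $J-B$ and its image under this surgery are split unions of Hopf links and unknots.
In each of them $A$ links no other component, so it is a split unknot.
Lemma~\ref{lem:disk} now shows that $J$ is obtained from $J-A$ by adding either a split unknot or a meridian of $B$.
By induction once more, $J-A$ is a split union of Hopf links and unknots, and $B$ is one of the unknots because it links no other component.
Adding $A$ either contributes one more unknot or turns $B$ into a Hopf link, which completes the proof.
\end{proof}

\end{document}
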